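\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\GM}{\Gamma_{\!M}}

\begin{document}

\title{The $*$-Markov equation and the $s_3$-adic valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotti and Varchenko proved that a Markov triple has a unique reduced polynomial presentation
in the orbit of the initial solution of the $*$-Markov equation. We give a short proof
by comparing orders of poles in the equation and its conjugate.
The same argument shows that this orbit contains all solutions, which answers their question.
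\end{abstract}

\maketitle

\section{Introduction}

\subsection{Markov and $*$-Markov equations}

\subsubsection{}
A {\it Markov triple} is a triple of positive integers satisfying
\begin{equation}
\label{Me}
a^2+b^2+c^2=abc,
\end{equation}
see \cite{Mar,Aig}. The equivariant $K$-theory of the projective plane led G.\,Cotti and
A.\,Varchenko \cite{CV1,CV} to the following deformation of this equation.

Let $A=\Z[s_1,s_2,s_3^{\pm1}]$, with the ring involution
$s_1^*=s_2/s_3$, $s_2^*=s_1/s_3$, $s_3^*=1/s_3$.
In this paper a {\it solution} is a triple $X=(x,y,z)\in A^3$ satisfying the {\it $*$-Markov equation}
\begin{equation}
\label{ME}
xx^*+yy^*+zz^*-xyz=\rho,\qquad \rho:=\frac{3s_1s_2-s_1^3}{s_3}.
\end{equation}
The {\it value} of an element of $A$, or of a triple, is obtained by setting $(s_1,s_2,s_3)=(3,3,1)$.
The involution preserves values and $\rho$ has value $0$, so the value of a solution satisfies \eqref{Me}.
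The {\it initial solution} $I=(s_1,s_1/s_3,s_1)$ has value $(3,3,3)$.

\subsubsection{}
The {\it $*$-Markov group} $\GM$ is generated by permutations of $x,y,z$, changes of two signs,
and the maps
\begin{gather*}
\tau_1X=(-x^*,\,z^*,\,y^*-xz),\qquad \tau_2X=(y^*,\,x^*-yz,\,-z^*),\\
\mu_{i,j}X=(s_3^ix,\,s_3^{-i-j}y,\,s_3^jz),\qquad i,j\in\Z .
\end{gather*}

\subsection{Reduced polynomial solutions}

\subsubsection{}
We use the terminology of \cite{CV}. A {\it reduced polynomial solution} is a solution
$(f_1^*,f_2,f_3^*)$ with $f_1,f_2,f_3\in\Z[s_1,s_2,s_3]$ nonconstant and not divisible by $s_3$.
It is a {\it reduced polynomial presentation} of its value.

Give $s_1,s_2,s_3$ the weights $1,2,3$. An element of $A$ is {\it quasi-homogeneous} if its monomials
have a common weight $q$. For such a polynomial, of total degree $d$, the pair $(d,q)$ is its {\it bi-degree}.
Three quasi-homogeneous polynomials $f_1,f_2,f_3$, not divisible by $s_3$, form an {\it admissible} triple
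if their bi-degrees satisfy
\[
(d_2,q_2)=(d_1,q_1)+(d_3,q_3).
\]
For a polynomial $f$ of total degree $d$, not divisible by $s_3$, put $\mu(f)=s_3^df^*$.

Our purpose is to give a short proof of the following theorem.

\begin{thm}[{\cite[Theorems 1.1 and 6.4]{CV}}]
\label{main}
Let $(a,b,c)$ be a Markov triple with $b>\max(a,c)$.
\begin{enumerate}
\item[(i)] The orbit $\GM I$ contains exactly one reduced polynomial presentation $(f_1^*,f_2,f_3^*)$
of $(a,b,c)$. The triple $(f_1,f_2,f_3)$ is admissible.
\item[(ii)] The corresponding presentations of $(a,ab-c,b)$ and $(b,bc-a,c)$ are
\begin{equation}
\label{LR}
\big(\mu(f_1)^*,\ \mu(f_1)f_2-s_3^{d_1}f_3,\ f_2^*\big),
\qquad
\big(f_2^*,\ f_2\mu(f_3)-s_3^{d_3}f_1,\ \mu(f_3)^*\big).
\end{equation}
\end{enumerate}
\end{thm}

The statement in \cite{CV} also assumes $b\geq6$. This is automatic, see Section \ref{sec int}.

\subsubsection{}
The proof gives uniqueness among all solutions, without reference to the orbit. It also answers the question
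raised in \cite[Section 1.3.2]{CV}, which to our knowledge has remained open.

\begin{thm}
\label{all}
Every solution of the $*$-Markov equation lies in $\GM I$.
\end{thm}

\subsection{Method and earlier work}

\subsubsection{}
The proof of Theorem \ref{main} in \cite[Sections 3--6]{CV} goes through the structure of $\GM$.
The group is decomposed as a semidirect product. Its Vi\`ete subgroup is identified with the classical one,
which is shown to act freely and transitively on Markov triples. This yields distinguished representatives,
and uniqueness follows from their behavior under permutations. Existence and admissibility come from a
further induction, which follows bi-degrees along the Markov tree.

We replace these steps by one observation. The total degree of a polynomial $f$, not divisible by $s_3$,
is the order of the pole of $ff^*$ at $s_3=0$, and such products are terms of \eqref{ME}.
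Therefore a single comparison of poles, Lemma \ref{descent}, gives three things: the additivity of degrees,
the polynomiality of the middle entry, and a descent. We need no decomposition of the group, no freeness
statement, and no recursion for bi-degrees. No result is quoted without proof.

\subsubsection{}
Descent by Vi\`ete involutions is due to Markov \cite{Mar}. Descent on degrees appears in the work of
R.D.\,Horowitz \cite{H} on automorphisms of the Markov cubic form, and in its $*$-analog in
\cite[Section 12]{CV}. It was applied to solutions over polynomial rings by R.\,Concei\c c\~ao, R.\,Kelly
and S.\,VanFossen \cite{CKV}.

The closest argument is that of S.\,Evans, P.\,Jouteur, S.\,Morier-Genoud and V.\,Ovsienko
\cite[Theorem 1]{EJMO}. They use descent on degrees to show that a Markov triple lifts uniquely to a solution of a
$q$-deformed Markov equation. See also \cite[Proposition 2.3]{BJKMY}, where, as below, the degree is lowered
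by means of the product of the two Vi\`ete roots. We follow this general scheme. In those equations the unknowns are
not conjugated. What we add is the use of the valuation on the equation and its conjugate together,
and the classification of solutions of small degree in Lemma \ref{small}.

The involution $V$ below, and the sequence of moves producing \eqref{LR}, are taken from \cite{CV}.

\subsection{Exposition of material}
Section \ref{sec V} recalls the Vi\`ete involution. Section \ref{sec deg} contains three lemmas on degrees.
Theorem \ref{main} is proved in Section \ref{sec proof}. In Section \ref{sec cons} we deduce
Theorem \ref{all} and recover \cite[Theorems 1.2 and 1.3]{CV}.

\section{Vi\`ete involution}
\label{sec V}

\subsection{Action on solutions}
For $X=(x,y,z)$ put
\[
y'=xz-y^*,\qquad VX=(x^*,y',z^*).
\]
The map $V$ is $\tau_1$ followed by a change of two signs and a transposition, so $V\in\GM$.
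Equation \eqref{ME} can be written as
\begin{equation}
\label{N}
yy'=N,\qquad N:=xx^*+zz^*-\rho .
\end{equation}
Since $x^*z^*-(y')^*=y$, the map $V$ is an involution which interchanges $y,y'$ and fixes $N$.
Hence it preserves solutions.

Let $G_4$ be the group of the maps $\mu_{i,j}$. Let $G\subset\GM$ be generated by $G_4$ and the changes of two signs.
Thus $G$ multiplies $x,y,z$ by arbitrary units $\pm s_3^k$ with product $1$, and it preserves solutions.
Permutations normalize $G_4$, and so does $V$, because $V\mu_{i,j}=\mu_{-i,-j}V$.

\subsection{Action on Markov triples}
\label{sec int}
On values, $V$ acts by $(a,b,c)\mapsto(a,b',c)$, where $b'=ac-b$. The next lemma is classical.

\begin{lem}
\label{markov}
Let $(a,b,c)$ be a Markov triple. Then $a,b,c\geq3$, $bb'=a^2+c^2$, and $(a,b',c)$ is a Markov triple.
If $b\geq\max(a,c)$ and $(a,b,c)\neq(3,3,3)$, then $b'\leq\max(a,c)<b$.
\end{lem}

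\begin{proof}
We have $(c-2)ab=(a-b)^2+c^2>0$, so $c\geq 3$. By symmetry $a,b\geq3$.
The numbers $b,b'$ are the roots of $\varphi(t)=t^2-act+a^2+c^2$, which gives the next two claims.
For the last one assume $b\geq a\geq c$. If $a=c=3$, then $b=6$ and $b'=3$. Otherwise
$\varphi(a)=(3-c)a^2-(a^2-c^2)<0$, so $b'<a<b$.
\end{proof}

In particular, $b>\max(a,c)$ implies $b=ac-b'\geq2\max(a,c)\geq6$.

\section{Degrees of solutions}
\label{sec deg}

\subsection{Valuation and degree}
Write a nonzero $f\in A$ as $f=s_3^{v(f)}g$, where $g$ is a polynomial not divisible by $s_3$, and put
$v(0)=\infty$. Then $v$ is a valuation on $A$. Define the {\it degree} $d(f)$ to be the total degree of $g$.
The involution sends $s_1^is_2^js_3^k$ to $s_1^js_2^is_3^{-i-j-k}$, and distinct monomials to distinct
monomials. Hence $v(g^*)=-d(f)$, that is,
\begin{equation}
\label{d}
d(f)=-v(ff^*)=-v(f)-v(f^*).
\end{equation}
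Consequently $d(f^*)=d(f)$ and $d(fh)=d(f)+d(h)$.

\subsection{Solutions of small degree}

\begin{lem}
\label{small}
The entries of a solution $X$ are nonzero and have degree at least $1$.
If all three have degree $1$, then $X\in GI$.
\end{lem}

\begin{proof}
Subtracting \eqref{ME} from its conjugate we get
\begin{equation}
\label{diff}
xyz-(xyz)^*=s_1^3/s_3-s_2^3/s_3^2 .
\end{equation}
Suppose that $x=ns_3^k$ with $n\in\Z$. Then $n$ divides the right-hand side of \eqref{diff}, so $n=\pm1$.
The value of $X$ then satisfies $1+b^2+c^2=\pm bc$, which is impossible. By symmetry this proves the first claim.

Suppose that all degrees equal $1$. Then $x,y,z$ and their conjugates have degree at most $1$ as polynomials in
$s_1,s_2$ over $K=\Z[s_3^{\pm1}]$. The cubic terms of \eqref{ME} show that the linear parts of $x,y,z$ have
product $s_1^3/s_3$. By unique factorization each linear part is $s_1$ times a unit. After applying an element of $G$
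we have
\[
X=\big(s_1+\alpha,\ (s_1+\beta)/s_3,\ s_1+\gamma\big),\qquad \alpha,\beta,\gamma\in K.
\]
Now $(xyz)^*$ does not involve $s_1$. So the coefficients of $s_1^2$ and $s_1$ in \eqref{diff} give
$\alpha+\beta+\gamma=\alpha\beta+\beta\gamma+\gamma\alpha=0$. Hence $\alpha^2+\beta^2+\gamma^2=0$.
Then $\alpha,\beta,\gamma$ vanish at every real $s_3\neq0$, and $X=I$.
\end{proof}

\subsection{Comparison of poles}

\begin{lem}
\label{descent}
Let $(x,y,z)$ be a solution with $d(y)\geq\max(d(x),d(z),2)$. Then
\[
d(y)=d(x)+d(z),\qquad v(y)=v(x^*)+v(z^*),\qquad d(y')<d(y).
\]
\end{lem}

\begin{proof}
Put $m=d(y)$, $e=d(x)+d(z)$, $k=\max(d(x),d(z))$. By Lemma \ref{small}, $1\leq k<e$.
Since $v(\rho)=-1$ and $v(\rho^*)=-2$, formula \eqref{d} gives
\begin{equation}
\label{vN}
v(N)\geq-k,\qquad v(N^*)\geq-\max(k,2).
\end{equation}
In particular both valuations are at least $-\min(e,m)$. Equation \eqref{ME} and its conjugate read
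\[
xyz=yy^*+N,\qquad (xyz)^*=yy^*+N^*,
\]
where $v(yy^*)=-m$. So the two left-hand sides have valuations at least $-m$.
By \eqref{d} the sum of these valuations is $-e-m$. Hence $e\leq m$.
If $e<m$, then $v(N),v(N^*)>-m$, so both left-hand sides have valuation exactly $-m$, and $e=m$,
a contradiction.

Thus $e=m$, and both valuations equal $-m$. The equality $v(x^*y^*z^*)=v(yy^*)$ is the second claim.
Finally, $y'\neq0$ since it is an entry of the solution $VX$. By \eqref{N} and \eqref{vN},
\[
m+d(y')=d(N)\leq k+\max(k,2)<2e=2m. \qedhere
\]
\end{proof}

Call an entry of a solution {\it dominant} if its degree is the sum of the other two degrees.
Lemmas \ref{small} and \ref{descent} show that
\begin{equation}
\label{alt}
\text{\it a solution either has a dominant entry or lies in $GI$.}
\end{equation}
Moreover, if $y$ is dominant, then Lemma \ref{descent} applies, and $V$ lowers the sum of the three degrees.

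\begin{example}
For the solution $\big(s_2^*,\ s_1^2s_2-s_1s_3-s_2^2,\ (s_1^2-s_2)^*\big)$, of value $(3,15,6)$, the terms
$xx^*$, $yy^*$, $zz^*$, $xyz$, $\rho$ have poles of orders $1,3,2,3,1$. The middle entry is dominant.
\end{example}

\subsection{Degrees and values}

\begin{lem}
\label{value}
Let $X$ be a solution whose value $(a,b,c)$ is a Markov triple. Then the value of a dominant entry of $X$ is
strictly greater than the values of the other two entries.
\end{lem}

\begin{proof}
We use induction on the sum of the degrees, and we may assume that $y$ is dominant.
By Lemma \ref{descent}, the solution $VX$ has a smaller sum of degrees and its entry $y'$ is not dominant.
Its value $(a,b',c)$ is a Markov triple. If $x^*$ or $z^*$ is dominant in $VX$, then $b'<\max(a,c)$ by induction.
Otherwise $(a,b',c)=(3,3,3)$ by \eqref{alt}. In both cases $b'\leq\max(a,c)$, and so
$b=(a^2+c^2)/b'>\max(a,c)$.
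\end{proof}

\section{Reduced polynomial presentations}
\label{sec proof}

\subsection{Solutions with a given value}

\begin{prop}
\label{fiber}
For a Markov triple $(a,b,c)$, the set $S(a,b,c)$ of all solutions with this value is a single $G_4$-orbit.
It is contained in $\GM I$. The entries of each of its elements are quasi-homogeneous, with weights adding up to $0$.
\end{prop}

\begin{proof}
We use induction on $a+b+c$. By Lemma \ref{value}, a solution with value $(3,3,3)$ has no dominant entry.
So it lies in $GI$, and in $G_4I$ since its value is positive. Thus $S(3,3,3)=G_4I$.
The entries of $I$ have weights $1,-2,1$, and $G_4$ preserves the sum of the weights.

For any other triple we may assume, after a permutation, that $b$ is the largest number. Then $b'<b$ by
Lemma \ref{markov}. The involution $V\in\GM$ maps $S(a,b',c)$ bijectively onto $S(a,b,c)$ and normalizes $G_4$.
It sends a triple of weights $w_1,w_2,w_3$ with zero sum to a triple of weights $-w_1,-w_2,-w_3$.
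This proves all three claims.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Part {\rm(i)}}
The map $\mu_{i,j}$ subtracts $i$ from $v(x^*)$ and $j$ from $v(z^*)$. Hence by Proposition \ref{fiber}
there is exactly one solution $X=(x,y,z)$ with value $(a,b,c)$ such that
\begin{equation}
\label{norm}
v(x^*)=v(z^*)=0,
\end{equation}
and it lies in $\GM I$. Every reduced polynomial solution satisfies \eqref{norm}. This proves uniqueness.

Write $X=(f_1^*,f_2,f_3^*)$. Since $b>\max(a,c)$, the entry $y$ is dominant, by \eqref{alt} and Lemma \ref{value}.
Lemma \ref{descent} gives
\[
v(f_2)=v(f_1)+v(f_3)=0,\qquad d(f_2)=d(f_1)+d(f_3).
\]
So all three $f_j$ are polynomials not divisible by $s_3$, and $d_2=d_1+d_3$. They are nonconstant by
Lemma \ref{small}. The involution $*$ changes the sign of weights. So by Proposition \ref{fiber} the $f_j$
are quasi-homogeneous and $-q_1+q_2-q_3=0$. This proves existence and admissibility.

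\subsubsection*{Part {\rm(ii)}}
An element of $G_4$ and a transposition take $X$ to $(\mu(f_1),\,s_3^{-d_1}f_3^*,\,f_2)$.
Applying $V$ we get the first triple in \eqref{LR}. Its value is the Markov triple $(a,ab-c,b)$, in which
$ab-c>2b>\max(a,b)$. It satisfies \eqref{norm}, because $v(f_2)=0$ and $v(\mu(f_1))=d_1+v(f_1^*)=0$.
Hence it is the presentation found in part (i). Reversing the order of the entries gives the second
triple in \eqref{LR}.
\qed

\section{Consequences}
\label{sec cons}

\subsection{Proof of Theorem \ref{all}}
If a solution has a dominant entry, move that entry to the middle and apply $V$. This lowers the sum of the degrees.
After finitely many steps we reach a solution without a dominant entry. By \eqref{alt} it lies in
$GI\subset\GM I$.
\qed

\subsection{$*$-Markov polynomials}
In \cite{CV}, the {\it $*$-Markov polynomials} are $s_2$ and the middle entries $f_2$ in Theorem \ref{main}(i).
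Their images under $\mu$ are the {\it dual $*$-Markov polynomials}. By \eqref{d}, the map $\mu$ is an involution
on polynomials not divisible by $s_3$. It changes the bi-degree $(d,q)$ to $(d,3d-q)$.

\begin{cor}[{\cite[Theorems 1.2 and 1.3]{CV}}]
In Theorem \ref{main}, both $f_1$ and $f_3$ belong to the set of $*$-Markov polynomials and their duals.
Every polynomial in this set is quasi-homogeneous, and $|2q-3d|$ equals $1$ for odd $d$ and $2$ for even $d$.
\end{cor}

\begin{proof}
This follows from \eqref{LR} much as in \cite{CV}. Let $b>\max(a,c)$ and $(a,b,c)\neq(3,6,3)$.
By Lemma \ref{markov}, the triple $(a,b',c)$ has a strictly largest number, and this number is $c$ or $a$.
Accordingly $(a,b,c)$ arises from $(a,c,b')$ by the first move of Theorem \ref{main}(ii), or from $(b',a,c)$ by the second.
Hence every presentation is obtained by the moves \eqref{LR} from the presentation
$VI=(s_1^*,\,s_1^2-s_2,\,s_1^*)$ of $(3,6,3)$. As $s_1=\mu(s_2)$, the first claim follows by induction.

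Quasi-homogeneity follows from Theorem \ref{main}(i). Put $\delta_j=2q_j-3d_j$. Admissibility gives
$\delta_2=\delta_1+\delta_3$, and $\mu$ changes the sign of $2q-3d$. So the moves \eqref{LR} send
$(\delta_1,\delta_2,\delta_3)$ to $(-\delta_1,\delta_3,\delta_2)$ and $(\delta_2,\delta_1,-\delta_3)$.
For $VI$ this triple is $(-1,-2,-1)$. Thus $|2q-3d|$ is always $1$ or $2$, and it has the parity of $d$.
\end{proof}

\end{document}
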